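\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{corollary}{Corollary}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\cal{\mathcal}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\oD}{\overline{D}}

\title[Decay of a Storage Network at Arbitrary Load]{The Decay of a Transient Storage Network at Arbitrary Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Time Scales; Stochastic Averaging Principle; Critical Load; Strong Approximation; Absorption Time}

\begin{document}

\begin{abstract}
A network stores about $\beta N$ files, with at most $d$ copies each. Copies fail at rate $\mu$, and a duplication capacity $\lambda N$ is given to the files with the fewest copies. The known averaging results for this model stop at the critical loads, where the fast process is null recurrent. We describe the decay for all $d$, $\beta$, $\lambda$ and $\mu$, through every critical load and up to the loss of the last file. The instants of loss are coupled with those of a pure death process. Apart from a term $N^{\eps}$, the error is smaller than their standard deviation by a power of $N$. This gives the order of magnitude and the limit law of the time needed to lose any given fraction of the files, whenever this time tends to infinity. The fluctuations are Gaussian, except at the first critical load, where a reflected diffusion appears, and at extinction, where they are Gumbel. No other duplication policy keeps the files longer.
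\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Storage systems}
A storage network protects its files against disk failures by copying them, and the bandwidth available for this is limited. The fewer files there are, the more copies of each the network can maintain. An overloaded network therefore becomes more reliable as it loses files. This paper determines how long it takes to lose a given fraction of them, whatever the initial load.

\subsection*{Stochastic Models}
There are initially $F_N\sim\beta N$ files, each with $d\geq2$ copies. Every copy disappears at rate $\mu$, and a file without copies is lost. At rate $\lambda N$, a surviving file with the smallest number of copies receives a new one, provided that this number is less than $d$. Put $\rho=\lambda/\mu$, and let $T_N(\delta)$ be the first instant when a fraction $\delta$ of the files is lost.

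Feuillet and Robert~\cite{FR} introduced the model for $d=2$. Their main theorem is a law of large numbers on the time scale $t\to Nt$ when $\rho>2\beta$. For $\rho\leq2\beta$ they obtain fluid and diffusion limits on bounded time intervals.

The closest work to ours is that of Sun, Feuillet and Robert~\cite{SFR}, for general $d$. They prove a fluid limit and, when $\rho>d\beta$, a law of large numbers and a central limit theorem on the time scale $t\to N^{d-1}t$. When $p\beta<\rho<(p+1)\beta$ with $2\leq p<d$, they prove a law of large numbers on the time scale $t\to N^{p-1}t$ for the network started from a local equilibrium. Along this limit, the number of surviving files per server decreases to the critical value $\rho/(p+1)$ without reaching it. They explicitly leave aside the cases $\rho=p\beta$, because the fast process is then null recurrent. Thus, for $\rho\leq d\beta$, these results do not follow the network beyond the first critical value that it meets. A different model, with decentralized duplication, is studied by Aghajani, Robert and Sun~\cite{ARS}.

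\subsection*{Time Scales of the Decay}
We remove all conditions on the load. Let $\delta\in(0,1]$, put $u=(1-\delta)\beta$, and assume for this summary that $F_N=\beta N+O(\sqrt N)$. If $u>\rho/2$, then $T_N(\delta)$ stays bounded and is a matter for the fluid limits of~\cite{FR,SFR}. In all other cases we show that, in probability,
\begin{equation}\label{summary}
\mu T_N(\delta)\sim
\begin{cases}
\frac12\log N, & u=\rho/2,\\[1mm]
G_p(u)\,N^{p-1}, & \rho/(p+1)<u<\rho/p,\quad 2\leq p<d,\\[1mm]
\dfrac{(\rho N)^{p-2}\log N}{2\,p!}, & u=\rho/p,\quad 3\leq p\leq d,\\[3mm]
G_d(u)\,N^{d-1}, & 0<u<\rho/d,\\[1mm]
\dfrac{(\rho N)^{d-1}\log N}{d!}, & u=0,
\end{cases}
\end{equation}
with explicit functions $G_p$. The fluctuations in these five cases have the respective orders $1$, $N^{p-3/2}$, $N^{p-9/4}$, $N^{d-3/2}$ and $N^{d-1}$, and we identify their limit laws. The results of~\cite{FR,SFR} correspond to the fourth line when $\beta<\rho/d$ and, at first order, to the second line when $\beta<\rho/p$.

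\subsection*{Stochastic Averaging Principles}
The averaging principle of~\cite{FR} is proved by compactness of occupation measures on one time scale. Here we estimate the averaging error directly, with explicit dependence on the distance to the critical values, so that all time scales are covered by one statement. We use correctors, in the spirit of Papanicolaou, Stroock and Varadhan~\cite{PSV}.

Away from the critical values the correctors are polynomials. They express the balance of flows between successive coordinates which already underlies~\cite{SFR}. Near a critical value, the $M/M/1$ queue that serves as the fast process in~\cite{FR,SFR} degenerates. We replace it by the whole network with its number of files frozen. This is the join-the-shortest-queue system of server pools, whose scaling limits are studied by Mukherjee et al.~\cite{MBLW}. It contracts at rate $\mu$ at every load, and so null recurrence plays no role.

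\subsection*{Outline of the Paper}
Section~\ref{modelsec} introduces the coordinates and proves that the duplication policy is optimal. Section~\ref{localsec} gives bounds on the state of the network and defines the averaged loss rates. Section~\ref{avsec} proves the main result, Theorem~\ref{main}, which is the coupling with a pure death process. Section~\ref{scalesec} deduces the behavior on the time scales $t\to N^{p-1}t$ and the law of the extinction time. Section~\ref{critsec} treats the instants when the critical values are reached. Two standard tools are recalled in the appendix.

\section{The Stochastic Model}\label{modelsec}
We choose the unit of time so that $\mu=1$, put $n=\rho N$, and usually omit the index $N$. Let $X_j(t)$ be the number of files with $j$ copies at time $t$. The Markov process $X=(X_1,\ldots,X_d)$ starts from $(0,\ldots,0,F)$. Its jump rates are denoted by $q(x,y)$ and its generator by $\Omega$. For a state $x$ and $k\geq1$, define
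\[
M=\sum_j x_j,\quad S_k=\sum_j (j\wedge k)x_j,\quad D_k=kM-S_k=\sum_{j<k}(k-j)x_j,\quad A_k=\sum_{j\leq k}jx_j.
\]
We call $M=S_1$, the number of surviving files, the \emph{level}. The total number of copies is $S=S_d$. The sequence $(D_k)$ is non-decreasing, $D_1=0$, $D_2=x_1$, and
\begin{equation}\label{Ak}
A_k=(k+1)S_k-kS_{k+1}=kD_{k+1}-(k+1)D_k.
\end{equation}
We write $f(t)$ for $f(X(t))$, and
\[
T(m)=\inf\{t\geq0: M(t)\leq m\},\qquad T_N(\delta)=T(\lfloor(1-\delta)F\rfloor).
\]

The process is built from independent Poisson processes: ${\cal N}$ with rate $n$, and ${\cal N}_i$, $i\geq1$, with rate $1$. Duplications are attempted at the points of ${\cal N}$. The copies are listed by increasing number of copies of their file, and at a point of ${\cal N}_i$ the $i$th copy is removed, if it exists. Hence, for $k\leq d$, $S_k$ increases by one at a point of ${\cal N}$ if and only if $D_k>0$, and decreases by one at a point of ${\cal N}_i$ if and only if $i\leq A_k$. In particular
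\begin{equation}\label{gen}
\Omega S_k=n\ind{D_k>0}-A_k,\qquad \Omega M=-D_2.
\end{equation}
For $2\leq k\leq d$ and $Q_k=D_k(D_k+1)/2$,
\begin{equation}\label{genQ}
\Omega Q_k=A_k-(n-A_k)D_k-R_k,\qquad 0\leq R_k\leq 2kD_k^2.
\end{equation}
The term $R_k$ comes from the loss of a file, which occurs at rate $D_2\leq D_k$ and changes $D_k$ by $1-k$ instead of $1$.

The counting process $F-M$ has intensity $D_2$ and reaches $F$ almost surely. By the time change theorem for point processes~\cite[Chapter~II]{Bremaud}, the variables
\begin{equation}\label{Ej}
E_j=\int_{T(j)}^{T(j-1)}D_2(t)\diff t,\qquad 1\leq j\leq F,
\end{equation}
are independent and exponentially distributed with mean $1$.

\subsection*{Other policies}
A \emph{policy} decides at each point of ${\cal N}$, using the past and possibly extra randomness, either to do nothing or to duplicate a surviving file with fewer than $d$ copies. Priority to the files with the fewest copies is presented in~\cite{FR,SFR} as the best use of the capacity. This can be proved by a majorization argument of the type used for shortest queue policies, see Sparaggis et al.~\cite{STC}.

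\begin{prop}\label{optimal}
Let $2\leq d\leq\infty$. Let $X$ use the priority policy and $X'$ any policy, with the same Poisson processes and arbitrary initial states. If $S'_k\leq S_k$ for all $k$ at time $0$, then this holds at all times. In particular $M'(t)\leq M(t)$ for all $t\geq0$.
\end{prop}
\begin{proof}
All jumps have size one, so it suffices to consider an index $k\leq d$ with $S'_k=S_k$ just before a jump. If $S'_k$ increases, then $D'_k>0$. Since $D_k-D'_k=k(M-M')\geq0$, $S_k$ also increases. By~\eqref{Ak} we have $A_k\leq A'_k$, so if $S_k$ decreases, then $S'_k$ also decreases.
\end{proof}

\subsection*{Conventions}
From now on $d$ is finite, $n$ is large and $F\leq C_0n$ for a fixed $C_0$. Positive constants $c$, $C$ do not depend on $n$, $F$ or the level, and $a\asymp b$ means $cb\leq a\leq Cb$. The total jump rate is at most $Cn$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-K})$ for every $K$. Borrowing a notation from random matrix theory~\cite{EKY}, we write $U\prec V$, or $U=O_\prec(V)$, if for every $\eps>0$, w.o.p., $|U|\leq n^{\eps}V$ for all the times and levels under consideration. In such statements times are restricted to $[0,H]$, where $H=n^d$. For example, $E_j\prec1$.

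For an interval $J\subset[0,H]$ whose endpoints are stopping times, put
\[
\|f\|_J=\sup_{s,t\in J}\left|\int_s^tf(u)\diff u\right|.
\]
If $g\geq0$ is monotone on the levels visited during $J$, then the sets $\{t\in J:g(M(t))>a\}$ are intervals. Integration in $a$ gives
\begin{equation}\label{mono}
\|g(M)f\|_J\leq \|f\|_J\,\sup_J g(M).
\end{equation}
Lemma~\ref{mart} of the appendix shows that, if $1+D_k\prec b$ on $J$, then
\begin{equation}\label{Qbound}
\|\Omega Q_k\|_J\prec b^2+b\left(\int_J\left(A_k+n\ind{D_k>0}\right)\right)^{1/2}.
\end{equation}

\section{The Local Equilibrium}\label{localsec}
The size of $D_k$ at level $m$ is controlled by
\[
b_k(m)=(km-n)^++\frac{n}{\sqrt n+(n-km)^+}.
\]
Put $t_0=(\log n)^2$, $U=S-n$ and $Z=2M-n$.

\begin{lemma}\label{apriori}
The following hold for $2\leq k\leq d$.
\begin{enumerate}
\item[(a)] $U(t)\leq U(0)e^{-t}+O_\prec(\sqrt n)$ and $Z(t)\leq Cne^{-t}+O_\prec(\sqrt n)$. This part holds for any initial state.
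\item[(b)] $D_k\leq(kM-n)^++O_\prec(\sqrt n)$ and $D_k\prec b_k(M)$. The increase of $(n-kM)^+$ during a unit of time is $O_\prec(\sqrt n)$.
\item[(c)] $S_k(t)-(kM(t))\wedge n\prec\sqrt n$ for $t\geq t_0$.
\item[(d)] W.o.p., $D_k(t)=kM(t)-S(t)>0$ for all $t\in[t_0,H]$ such that $kM(t)\geq n+n^{3/5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By~\eqref{gen} and $D_2\geq2M-S$, we have $\Omega U\leq-U$ and $\Omega Z\leq-2Z+2U$. Integrate these inequalities and bound the martingale terms by~\eqref{noise}.

(b) Let $V=(kM)\wedge n-S_k=D_k-(kM-n)^+$ and $a=(n-kM)^+$. The process $(kM)\wedge n$ is non-increasing. When $V>0$, we have $D_k>0$, so that
\[
-\Omega S_k=A_k-n\leq S_k-n=-V-a.
\]
Suppose that $V(t)>0$. Since $V(0)\leq0$, the current positive excursion began at a time $s$ with $V(s)\leq1$. Let $W$ be the martingale part of $S_k$, and put $r=(t-s)\wedge1$ and $t'=(t-1)^+$. Since $a$ is non-decreasing, \eqref{noise} gives
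\[
V(t)\leq1-\int_s^te^{u-t}\left(a(u)\diff u+\diff W(u)\right)\leq O_\prec\left(1+\sqrt{nr}\right)-\frac{r\,a(t')}{e}.
\]
Maximizing over $r\in[0,1]$, we get $V(t)^+\prec n/(\sqrt n+a(t'))$. This proves the first assertion.

A loss can increase $a$ only if it occurs at a level below $n/2+1$. At such levels its rate is $D_2\prec\sqrt n$. By~\eqref{modulus}, it follows that $a(t)-a(t')\prec\sqrt n$. Hence $V(t)^+\prec n/(\sqrt n+a(t))$, which gives $D_k\prec b_k(M)$.

(c) The lower bound on $S_k$ is in (b). The upper bound follows from (a) and $S_k\leq(kM)\wedge S$.

(d) By (a), w.o.p.\ $S<n+n^{3/5}$ on $[t_0/2,H]$. Since $M$ is non-increasing, $D_k\geq kM-S>0$ on $[t_0/2,t]$. No file with $k$ copies or more is duplicated during this interval. W.o.p.\ all the copies present at time $t_0/2$ have failed by time $t_0$, so every file alive at time $t$ has been duplicated in $[t_0/2,t]$. It therefore has at most $k$ copies, and $S_k(t)=S(t)$.
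\end{proof}

\subsection*{The frozen network}
The \emph{frozen network} at level $m$ has $m$ files and the same transitions as $X$, except that a file with no copy stays in the system and is duplicated with the highest priority. Its state is the ordered vector $c_1\leq\cdots\leq c_m$ of the numbers of copies. It is irreducible; let $\Omega_m$ be its generator and $\pi_m$ its invariant distribution. We define $S_k$ and $A_k$ as before, and $D_k=km-S_k$. Relation~\eqref{Ak} still holds. For $1\leq k\leq d$, $D_k$ increases by one at rate $A_k$ and decreases by one at rate $n\ind{D_k>0}$.

The \emph{critical windows} are the sets of levels
\[
{\cal C}_p=\left\{m: -n^{11/15}\leq pm-n\leq n^{3/5}\right\},\qquad 3\leq p\leq d.
\]

\begin{lemma}\label{frozen}
Let $3\leq p\leq d$ and $m\in{\cal C}_p$.
\begin{enumerate}
\item[(a)] $\pi_m(D_p)$ is non-decreasing in $m$.
\item[(b)] $\pi_m(D_p)\asymp b_p(m)$ and $pm-n\leq\pi_m(D_p)\leq(pm-n)^++C\sqrt n$.
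\item[(c)] There is a function $h_m$ with $\Omega_mh_m=\pi_m(D_p)-D_p$, which changes by at most $1$ in any transition and satisfies
\[
|h_m|\leq C\sqrt n+2\sum_{k=1}^d|S_k-(km)\wedge n|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Build two frozen networks at levels $m\leq m'$ from the same Poisson processes, with all files initially full. The inequalities $D_k\leq D'_k$, $k\leq d$, are preserved. Indeed, they imply the same inequality for $D_{d+1}=D_d+m$, and then $D_k=D'_k$ implies $A_k\leq A'_k$ by~\eqref{Ak}.

(b) Here $\|\cdot\|_r$ is the norm of $L^r(\pi_m)$. Since $A_k\leq km-D_k$, the process $D_k$ is dominated by the birth and death process with birth rate $km-i$ in state $i$ and death rate $n$. Consecutive invariant weights of that process have ratio $(km-i)/n$. This ratio is at most $km/n$, and it is at most $1-n^{-1/2}$ for $i\geq(km-n)^++\sqrt n$. Comparison with geometric distributions gives
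\[
\left\|\left(D_k-(km-n)^+\right)^+\right\|_3\leq\frac{Cn}{\sqrt n+(n-km)^+},\qquad 1\leq k\leq d.
\]
This proves both upper bounds. Under $\pi_m$, $S$ is a Poisson variable with mean $n$ conditioned to be at most $dm$. Thus $\pi_m(S)\leq n$ and $\|(S-n)^+\|_3\leq C\sqrt n$. Consequently $\pi_m(D_p)\geq pm-n$, and
\begin{equation}\label{conc}
\|S_k-(km)\wedge n\|_3\leq C\sqrt n,\qquad 1\leq k\leq d.
\end{equation}

It remains to prove $\pi_m(D_p)\geq c\,b_p(m)$ when $pm-n\leq\sqrt n$. Put $z=\sqrt n+(n-pm)^+$, so that $b_p(m)\asymp n/z$. By~\eqref{Ak},
\[
n-A_p\leq(p+1)(n-S_p)+p(S-n),
\]
hence $\|(n-A_p)^+\|_3\leq Cz=o(n)$. The identity $\pi_m(\Omega_mQ_p)=0$ and H\"older's inequality give
\[
\frac n2\leq\pi_m(A_p)=\pi_m\left((n-A_p)D_p\right)\leq Cz\|D_p\|_{3/2}\leq Cz\|D_p\|_1^{1/2}\|D_p\|_3^{1/2}.
\]
Since $\|D_p\|_3\leq Cn/z$, we obtain $\|D_p\|_1\geq cn/z$.

(c) For ordered vectors let $|c-c'|=\sum_i|c_i-c'_i|$. Couple two frozen networks at level $m$ as follows. Duplications are attempted simultaneously; they apply the $1$-Lipschitz map $i\mapsto(i+1)\wedge d$ to both first coordinates. The two $i$th coordinates decrease together at rate $c_i\wedge c'_i$, and the larger one decreases alone at rate $|c_i-c'_i|$. Reordering does not increase the distance, so
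\[
\E|c(t)-c'(t)|\leq e^{-t}|c(0)-c'(0)|.
\]
The function $D_p$ is $1$-Lipschitz. Therefore
\[
h_m(c)=\int_0^\infty\left(\E_c[D_p(t)]-\pi_m(D_p)\right)\diff t
\]
is a $1$-Lipschitz solution of the equation, with $\pi_m(h_m)=0$. As $S_k-S_{k-1}$ is the number of files with at least $k$ copies,
\[
|c-c'|=\sum_{k=1}^d|(S_k-S_{k-1})(c)-(S_k-S_{k-1})(c')|\leq2\sum_{k=1}^d|S_k(c)-S_k(c')|.
\]
Integrate $c'$ against $\pi_m$ and use~\eqref{conc}.
\end{proof}

\subsection*{The averaged loss rates}
For $2\leq p<d$, let ${\cal R}_p$ be the set of levels in $(n/(p+1),n/p)$ which lie in no critical window. Define ${\cal R}_d$ in the same way with the interval $(0,n/d)$. Put
\[
w_p=\frac{(p-1)!}{n^{p-2}},\qquad
\alpha_p(m)=\begin{cases}p\left((p+1)m-n\right),&p<d,\\ dm,&p=d.\end{cases}
\]
Note that $n-\alpha_p(m)$ equals $(p+1)(n-pm)$ if $p<d$, and $n-pm$ if $p=d$.

\begin{defi}
For $1\leq m<n/2$, the averaged loss rate is $\gamma(m)=w_p\oD(m)$, where
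\[
\oD(m)=\frac{\alpha_p(m)}{n-\alpha_p(m)}\ \text{ if }m\in{\cal R}_p,\qquad \oD(m)=\pi_m(D_p)\ \text{ if }m\in{\cal C}_p.
\]
For $m\geq n/2$, we set $1/\gamma(m)=0$.
\end{defi}
On ${\cal R}_p$, $\oD(m)$ is the mean length of an $M/M/1$ queue, and $\gamma$ is the rate found in~\cite{FR,SFR}. On ${\cal C}_p$ we have no closed formula, but Lemma~\ref{frozen} is sufficient for our purposes.

\section{The Averaging Principle}\label{avsec}
Fix $\eta\in(0,1/10)$, and let $m_*$ be the largest integer with $n-2m_*\geq n^{1/2+\eta}$. A \emph{block} is a set of consecutive levels not exceeding $F\wedge m_*$ such that:
\begin{itemize}
\item it is contained in ${\cal R}_p$, in ${\cal C}_p\cap[0,n/p)$ or in ${\cal C}_p\cap[n/p,\infty)$, for some $p$;
\item on this set $\sqrt n+|n-pm|$ varies by a factor at most $2$, and so does $\alpha_p(m)$ in the first case.
\end{itemize}
Any interval of levels in $[1,F\wedge m_*]$ is a disjoint union of $O(\log n)$ blocks.

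Fix a block with $\ell$ levels, and let $J$ be the interval of times in $[0,H)$ at which $M$ belongs to it. Let $z$, $b$, $\gamma$ and, in ${\cal R}_p$, $\alpha$ be the values of $\sqrt n+|n-pm|$, $b_p(m)$, $\gamma(m)$ and $\alpha_p(m)$ at one of its levels. Another choice of level changes them by bounded factors. We have $\ell\leq Cz$, and also $\ell\leq C\alpha$ in ${\cal R}_p$. Either $b=n/z$, or $b=z\leq2n^{3/5}$. Put
\[
\theta=\ell/\gamma,\qquad \Sigma=\sqrt\ell/\gamma,\qquad \Delta=1+n^{-1/10}\Sigma.
\]
For a death process with rates $\gamma(m)$, the time spent in the block has mean of order $\theta$ and standard deviation of order $\Sigma$. The estimates below are uniform in the block. There are $O(n^2)$ blocks, so they hold for all blocks simultaneously.

The first step expresses the loss rate $D_2$ in terms of $D_p$.

\begin{prop}\label{cascade}
We have $\int_Jw_pD_p\prec\ell$ and $\|w_pD_p-D_2\|_J\prec n^{-1/10}\sqrt\ell$.
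\end{prop}
\begin{proof}
Let $Y_k=\int_Jw_kD_k$. By~\eqref{Ej}, $Y_2\prec\ell$. Let $2\leq k<p$. On $J$ we have $n-kM\geq cn$, so Lemma~\ref{apriori}(b) gives $D_k\prec1$ and $A_k\leq kD_p\prec b$. Since $w_{k+1}=kw_k/n$, Relations~\eqref{Ak} and~\eqref{genQ} yield
\[
w_{k+1}D_{k+1}-w_kD_k=\frac{w_k}{n}\Omega Q_k+O_\prec\left(\frac bn\right)w_kD_k.
\]
Moreover,
\[
A_k+n\ind{D_k>0}\leq kD_{k+1}+nD_k=\frac{n}{w_k}\left(w_{k+1}D_{k+1}+w_kD_k\right).
\]
By~\eqref{Qbound} and $w_k\leq1$,
\[
\|w_{k+1}D_{k+1}-w_kD_k\|_J\prec\frac1n+\sqrt{\frac{Y_k+Y_{k+1}}{n}}+\frac bnY_k.
\]
The left-hand side is at least $Y_{k+1}-Y_k$. By induction, $Y_k\prec\ell$ for all $k\leq p$. Summing over $k$, we get
\[
\|w_pD_p-D_2\|_J\prec\sqrt\ell\left(n^{-1/2}+b\sqrt z/n\right).
\]
Finally, $b\sqrt z/n$ is at most $n^{-1/4}$ if $b=n/z$, and at most $Cn^{-1/10}$ if $b=z$.
\end{proof}

The second step replaces $D_p$ by its local mean.

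\begin{prop}\label{average}
We have $\|1-D_p/\oD(M)\|_J\prec\Delta$.
\end{prop}
\begin{proof}
Put $\tau=|J|+\theta$. We shall find deterministic $u_0,u_1,u_2\geq0$ such that
\begin{gather}
\|1-D_p/\oD(M)\|_J\prec1+u_0+u_1\sqrt\tau+u_2\tau,\label{goal1}\\
u_2\leq Cn^{-2\eta},\qquad u_0+u_1^2+u_1\sqrt\theta+u_2\theta\leq C\Delta.\label{goal2}
\end{gather}
This is enough. By Proposition~\ref{cascade}, $\int_JD_p/\oD(M)\prec\theta$, so~\eqref{goal1} gives $\tau\prec\theta+\Delta+u_1\sqrt\tau+u_2\tau$. By~\eqref{goal2} it follows that $\tau\prec\theta+\Delta$, and the right-hand side of~\eqref{goal1} is then $O_\prec(\Delta)$.

To check~\eqref{goal2} we use the identity
\[
u_1\sqrt\theta+u_2\theta=\kappa\Sigma,\qquad\text{where }\kappa=u_1\sqrt\gamma+u_2\sqrt\ell.
\]
Let $J_0=J\cap[0,t_0)$ and $J_1=J\setminus J_0$.

\medskip\noindent
\emph{Blocks in ${\cal C}_p$.} Since $D_p\prec b\asymp\oD(M)$, the contribution of $J_0$ to~\eqref{goal1} is $O_\prec(1)$.

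A state $x$ at level $m$ is also a state of the frozen network at level $m$. A transition $x\to y$ corresponds to a transition $x\to\hat y$ of that network with the same rate, in which the file just lost, if any, is kept with no copy. Put $\phi(x,y)=h_m(\hat y)-h_m(x)$. Then $|\phi|\leq1$ and
\[
\sum_yq(x,y)\phi(x,y)=\oD(m)-D_p(x).
\]
On $J_1$ we have $h_M(X)\prec\sqrt n$, by Lemmas~\ref{apriori}(c) and~\ref{frozen}(c). The sum of $\phi$ over the jumps in a subinterval of $J_1$ telescopes within each level, so it is $O_\prec(\ell\sqrt n)$. By~\eqref{modulus},
\[
\|\oD(M)-D_p\|_{J_1}\prec\ell\sqrt n+\sqrt{n\tau}.
\]
By Lemma~\ref{frozen}(a) and~\eqref{mono}, Relation~\eqref{goal1} holds with $u_0=\ell\sqrt n/b$, $u_1=\sqrt n/b$ and $u_2=0$. As $p\geq3$, we have $\gamma\leq Cb/n$. Also $\ell\leq Cn^{11/15}$ and $b\geq cn^{4/15}$. Hence
\[
u_0/\Sigma\leq C\sqrt{\ell/n}\leq Cn^{-2/15},\qquad \kappa\leq Cb^{-1/2}\leq Cn^{-2/15},\qquad u_1^2=\kappa^2/\gamma\leq\kappa^2\Sigma,
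\]
and~\eqref{goal2} holds.

\medskip\noindent
\emph{Blocks in ${\cal R}_p$: proof of~\eqref{goal1}.} Here $b=n/z\leq\sqrt n$ and $n-\alpha_p(M)\asymp z$. At least one of the relations $\alpha\asymp n$ and $z\asymp n$ holds. Let
\[
f=\alpha_p(M)-(n-\alpha_p(M))D_p.
\]
Then $1-D_p/\oD(M)=f/\alpha_p(M)$, so by~\eqref{mono} it suffices to bound $\|f\|_J/\alpha$. Relation~\eqref{genQ} reads
\begin{equation}\label{fid}
f=\Omega Q_p+(\alpha_p(M)-A_p)(D_p+1)+R_p.
\end{equation}
On $J$ we have $A_p\prec\alpha$, because $A_d\leq dM$ and, for $p<d$, $A_p\leq pD_{p+1}\prec b_{p+1}(M)$. Proposition~\ref{cascade} gives $\int_JD_p\prec\alpha\theta/z$. Hence $\int_Jn\ind{D_p>0}\prec\alpha\tau$ when $z\asymp n$, and this bound is obvious when $\alpha\asymp n$. Using~\eqref{Qbound} and $D_p\prec b$, we obtain
\begin{equation}\label{easy}
\frac1\alpha\left(\|\Omega Q_p\|_J+\int_JD_p^2\right)\prec\frac{n^2}{z^2\alpha}+\frac{n}{z\sqrt\alpha}\sqrt\tau+\frac{n}{z^2}\tau.
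\end{equation}
The first term on the right is bounded. If $p=d$, then $\alpha_d(M)-A_d=D_d$, and~\eqref{goal1} follows with
\begin{equation}\label{ud}
u_0=0,\qquad u_1=\frac{n}{z\sqrt\alpha},\qquad u_2=\frac n{z^2}.
\end{equation}

Now let $p<d$. We first show that $z\int_{J_0}D_p\prec\alpha$, which gives $\|f\|_{J_0}\prec\alpha$. If $\alpha\asymp n$, this follows from $D_p\prec n/z$. If $z\asymp n$, then $n-A_p\geq n-pM\geq cn$, and~\eqref{genQ} gives $cnD_p\leq A_p-\Omega Q_p$. By~\eqref{Qbound}, the quantity $I=n\int_{J_0}D_p$ satisfies $I\prec\alpha+\sqrt{\alpha+I}$. Thus $I\prec\alpha$.

On $J_1$, Lemma~\ref{apriori}(c) gives $U\prec\sqrt n$. By Lemma~\ref{apriori}(d), w.o.p., $D_d\geq D_{p+1}=(p+1)M-S>0$. Therefore
\[
\Omega U=-U,\qquad \alpha_p(M)-A_p=pU+(p+1)D_p,
\]
and~\eqref{fid} becomes
\begin{equation}\label{fid2}
f=\Omega Q_p+pU(D_p+1)+O(D_p^2).
\end{equation}
Only the middle term is not covered by~\eqref{easy}. Since $(n-\alpha_p(M))(D_p+1)=n-f$, Relation~\eqref{mono} gives
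\[
\|U(D_p+1)\|_{J_1}\leq\frac Cz\left(n\|\Omega U\|_{J_1}+\|Uf\|_{J_1}\right).
\]
The product rule for $\Omega$ gives $\Omega(UQ_p)=U\Omega Q_p-UQ_p+O(n(D_p+1))$. Multiplying~\eqref{fid2} by $U$ and using $b\leq\sqrt n$, we find
\[
Uf=\Omega(UQ_p)+O_\prec(nb).
\]
On $J_1$, both $nU$ and $UQ_p$ are $O_\prec(n^{3/2})$, and their possible jumps are $O_\prec(n)$. By Lemma~\ref{mart},
\[
n\|\Omega U\|_{J_1}+\|\Omega(UQ_p)\|_{J_1}\prec n^{3/2}(1+\sqrt\tau).
\]
Consequently
\[
\frac1\alpha\|U(D_p+1)\|_{J_1}\prec\frac{n^{3/2}}{z\alpha}(1+\sqrt\tau)+\frac{n^2}{z^2\alpha}\tau.
\]
Here $z\alpha\geq cn^{3/2}$, since $z\wedge\alpha\geq\sqrt n$. Together with~\eqref{easy} and $\alpha\leq n$, this proves~\eqref{goal1} with
\begin{equation}\label{up}
u_0=0,\qquad u_1=\frac{n^{3/2}}{z\alpha},\qquad u_2=\frac{n^2}{z^2\alpha}.
\end{equation}

\medskip\noindent
\emph{Blocks in ${\cal R}_p$: proof of~\eqref{goal2}.} We have $z\geq n^{1/2+\eta}$, $\alpha\geq1$, and $\alpha\geq n^{3/5}$ if $p<d$. Hence $u_1\leq C$ and $u_2\leq Cn^{-2\eta}$ in both~\eqref{ud} and~\eqref{up}. To bound $\kappa$ we use $\gamma\leq C\alpha/z$ and $\ell\leq C(z\wedge\alpha)$.
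\begin{itemize}
\item If $z\asymp n$ and $p=d$, then $\kappa\leq Cn^{-1/2}$.
\item If $z\asymp n$ and $p<d$, then $\kappa\leq C\alpha^{-1/2}\leq Cn^{-3/10}$.
\item If $\alpha\asymp n$, then $\kappa\leq Cnz^{-3/2}$. This is at most $Cn^{-1/10}$ when $z\geq n^{11/15}$. The case $z<n^{11/15}$ occurs only for $p=2$. Then $\Sigma\leq Cz^{3/2}/n$, so that $\kappa\Sigma\leq C$.
\end{itemize}
In all cases $\kappa\Sigma\leq C\Delta$.
\end{proof}

The levels above $m_*$ are crossed quickly.

\begin{lemma}\label{top}
We have $T(m_*)\wedge H\prec n^{2\eta}$.
\end{lemma}
\begin{proof}
Let $J=[t_0,T(m_*)\wedge H)$. By Lemma~\ref{apriori}, on $J$ we have $D_2\prec\sqrt n$, and $Z$, $S_2-n$ and $S_3-n$ are $O_\prec(n^{1/2+\eta})$. By~\eqref{Ak}, so is $A_2-n$. The number of levels visited during $J$ is $O_\prec(n^{1/2+\eta})$, hence $\int_JD_2\prec n^{1/2+\eta}$ by~\eqref{Ej}. Relations~\eqref{genQ} and~\eqref{Qbound} give, w.o.p.,
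\[
\frac n2|J|\leq\int_JA_2\leq\|\Omega Q_2\|_J+\int_J\left(|n-A_2|+4D_2\right)D_2\prec n+n\sqrt{|J|}+n^{1+2\eta}.
\]
Thus $|J|\prec n^{2\eta}$.
\end{proof}

Define
\[
\Theta(m)=\sum_{j=m+1}^F\frac{E_j}{\gamma(j)},\qquad \overline T(m)=\sum_{j=m+1}^F\frac1{\gamma(j)},\qquad \sigma(m)^2=\sum_{j=m+1}^F\frac1{\gamma(j)^2}.
\]
The variables $\Theta(m)$ are the hitting times of a pure death process with rates $\gamma(j)$. They have mean $\overline T(m)$ and variance $\sigma(m)^2$.

\begin{theorem}[Approximation by a Death Process]\label{main}
Let $d\geq2$ and $C_0,\eps,K>0$. For $n$ large enough and every $F\leq C_0n$, with probability at least $1-n^{-K}$,
\[
|T(m)-\Theta(m)|\leq n^{\eps}\left(1+n^{-1/10}\sigma(m)\right)\qquad\text{for all }0\leq m\leq F.
\]
\end{theorem}
\begin{proof}
On a block, $\gamma(\cdot)$ is monotone and
\[
1-\frac{D_2}{\gamma(M)}=\left(1-\frac{D_p}{\oD(M)}\right)+\frac{w_pD_p-D_2}{\gamma(M)}.
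\]
Propositions~\ref{cascade} and~\ref{average} and Relation~\eqref{mono} give $\|1-D_2/\gamma(M)\|_J\prec\Delta$. For $m\leq m_*$, divide $(m,F\wedge m_*]$ into $O(\log n)$ blocks. Each of them has $\Sigma\leq C\sigma(m)$, so
\begin{equation}\label{sumblocks}
\int_{T(m_*)\wedge H}^{T(m)\wedge H}\left(1-\frac{D_2(t)}{\gamma(M(t))}\right)\diff t\prec1+n^{-1/10}\sigma(m).
\end{equation}
The definition of $\gamma$ and Lemma~\ref{frozen}(b) give $\sigma(0)\leq\overline T(0)\leq Cn^{d-1}\log n$. By~\eqref{sumblocks} with $m=0$, \eqref{Ej} and Lemma~\ref{top}, we get $T(0)\wedge H\prec n^{d-1}$. Hence $T(0)<H$ w.o.p., and the left-hand side of~\eqref{sumblocks} is then
\[
\left(T(m)-\Theta(m)\right)-\left(T(m_*)-\Theta(m_*)\right).
\]
Finally, $T(m_*)\prec n^{2\eta}$ and $\Theta(m_*)\prec\overline T(m_*)\leq Cn^{2\eta}$. These two bounds also cover the levels $m>m_*$. Since $\eta$ is arbitrarily small, the theorem follows.
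\end{proof}

The exponent $1/10$ has not been optimized. The term $n^\eps$ cannot be replaced by a constant, as Theorem~\ref{first} below shows.

\section{The Time Scales of the Network}\label{scalesec}
From now on $F/N$ converges to some $\beta>0$. The definition of $\gamma$ and Lemma~\ref{frozen}(b) give, for $2\leq p\leq d$,
\begin{equation}\label{rates}
\frac1{\gamma(j)}\leq\frac{Cn^{p-2}}{b_p(j)}\qquad\text{whenever }pj\geq n-n^{11/15}.
\end{equation}
By summation,
\begin{equation}\label{neglig}
\sum_{j:\,pj\geq n-n^{11/15}}\frac1{\gamma(j)}\leq Cn^{p-2+7/15}=o\left(n^{p-3/2}\right).
\end{equation}

\subsection*{The time scales $t\to N^{p-1}t$}
Put $\beta_p=\beta\wedge(\rho/p)$ and $r_p(u)=\alpha_p(Nu)/n$, which does not depend on $N$. Let $a_p=\rho/(p+1)$ for $p<d$, and $a_d=0$. Define
\[
g_p(u)=\frac{\rho^{p-2}}{(p-1)!}\left(\frac1{r_p(u)}-1\right),\qquad G_p(u)=\int_u^{\beta_p}g_p(v)\diff v.
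\]
Explicitly, with $c_p=p(p+1)$ for $p<d$ and $c_d=d$, we have $r_p(u)=c_p(u-a_p)/\rho$ and
\[
G_p(u)=\frac{\rho^{p-2}}{(p-1)!}\left(\frac{\rho}{c_p}\log\frac{\beta_p-a_p}{u-a_p}-(\beta_p-u)\right).
\]
If $\beta>a_p$, then $G_p$ is a decreasing bijection from $(a_p,\beta_p]$ onto $[0,\infty)$. Let $\Psi_p$ be its inverse. Let $G_p^N$ be defined as $G_p$, with $F/N$ in place of $\beta$.

\begin{theorem}[Decay at Arbitrary Load]\label{decay}
The following hold for every $p\in\{2,\ldots,d\}$ such that $\beta>a_p$.
\begin{enumerate}
\item $(M(N^{p-1}t)/N)$ converges in probability to $(\Psi_p(t))$, uniformly on compact subsets of $(0,\infty)$.
\item For the convergence in distribution of processes indexed by $u\in(a_p,\beta_p)$,
\[
\lim_{N\to\infty}\left(\frac{T(\lfloor uN\rfloor)-N^{p-1}G^N_p(u)}{N^{p-3/2}}\right)=\left(\int_u^{\beta_p}g_p(v)\diff B(v)\right),
\]
where $B$ is a standard Brownian motion.
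\item For $t>0$, the process $(X_{p-1}(N^{p-1}t+s/N),\,s\geq0)$ converges in distribution to a stationary $M/M/1$ queue with service rate $\rho$ and load $r_p(\Psi_p(t))$.
\end{enumerate}
\end{theorem}
For $d=2$ and $\rho>2\beta$, parts (1) and (3) are the main theorem of~\cite{FR}. The critical cases left aside in~\cite{SFR} are $\beta=\rho/p$. Whenever $\beta\geq\rho/p$, we have $g_p(\beta_p)=0$, and $\Psi_p$ leaves its initial value like $\sqrt t$.
\begin{proof}
Let $u$ range over a compact subset of $(a_p,\beta_p)$. By~\eqref{neglig}, the levels with $pj\geq n-n^{11/15}$ contribute $o(N^{p-3/2})$ in $L^1$ to $\Theta(\lfloor uN\rfloor)$. The corresponding part of the integral $N^{p-1}G_p^N(u)$ obeys the same bound, since $g_p(\rho/p)=0$. For the other levels $j>uN$,
\[
1/\gamma(j)=N^{p-2}g_p(j/N),
\]
and $g_p$ is Lipschitz on the range considered. The invariance principle for weighted sums of i.i.d.\ variables gives (2) with $\Theta$ in place of $T$. Since $\sigma(\lfloor uN\rfloor)=O(N^{p-3/2})$, Theorem~\ref{main} gives (2). Part (1) follows by inversion of monotone functions.

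For (3), put $t_N=N^{p-1}t$, $r=r_p(\Psi_p(t))\in(0,1)$ and $I=[t_N-N^{-1/2},t_N+N^{-1/2}]$. By (1), Lemma~\ref{apriori} and~\eqref{Ak}, uniformly on $I$ and in probability,
\[
A_p/n\to r,\qquad A_{p-1}/n\to0,\qquad D_p/N^{1/4}\to0.
\]
Since $D_2\leq D_p$, with probability tending to $1$ no file is lost during $I$. The process $D_p$ then evolves as a queue with arrival rate $A_p$ and service rate $n$. For small $\eps>0$, it lies between two $M/M/1$ queues with loads $r\pm\eps$ and at most $N^{1/4}$ initial customers. With probability tending to $1$, these have coupled with their stationary versions by time $t_N$. In the same way, $D_{p-1}$ is bounded by a queue with load $\eps$. Let $\eps$ tend to $0$, and note that $D_p=X_{p-1}$ when $D_{p-1}=0$.
\end{proof}

The function $G_p$ is the same for all $d>p$. The next corollary shows that, at first order, no policy does better than the priority policy with $d=p+1$, even if it may create arbitrarily many copies.

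\begin{corollary}
Let $p\geq2$ and $\rho/(p+1)<u<\beta\wedge(\rho/p)$, and let $G_p$ be the function obtained for $d>p$. Consider any policy with no limit on the number of copies, started with at most $d_0$ copies per file, for a fixed $d_0$. Its hitting times $T'$ satisfy, for every $\eps>0$,
\[
\lim_{N\to\infty}\P\left(T'(\lfloor uN\rfloor)>(1+\eps)G_p(u)N^{p-1}\right)=0.
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{optimal} with $d=\infty$, we may assume that the policy is the priority policy. Choose $d$ with $du>\max(d_0\beta,\rho)$; then $d>\max(d_0,p)$. Consider the network with the limit $d$ and the same initial state. By Lemma~\ref{apriori}(a), w.o.p.\ it satisfies $S<dM$ until time $H$ or until it reaches level $\lfloor uN\rfloor$. Up to that instant no duplication is refused, so the two networks coincide. By Proposition~\ref{optimal}, the second one is dominated by the network started with $d$ copies per file, to which Theorem~\ref{decay} applies.
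\end{proof}

\subsection*{The extinction time}
\begin{theorem}\label{extinction}
For all $\beta,\rho>0$ and $x\in\R$,
\[
\lim_{N\to\infty}\P\left(\frac{d!\,T(0)}{(\rho N)^{d-1}}-\log(\beta_dN)+\frac{d\beta_d}{\rho}\leq x\right)=\exp\left(-e^{-x}\right).
\]
\end{theorem}
\begin{proof}
Let $k$ be the largest element of ${\cal R}_d\cap[1,F]$, so that $k/N\to\beta_d$. For $j\leq k$,
\[
\frac1{\gamma(j)}=\frac{n^{d-1}}{d!}\left(\frac1j-\frac dn\right).
\]
With~\eqref{neglig}, this gives $\sigma(0)=O(n^{d-1})$. By Theorem~\ref{main} and~\eqref{neglig},
\[
\frac{d!\,T(0)}{n^{d-1}}-\sum_{j=1}^k\frac{E_j}j+\frac dn\sum_{j=1}^kE_j
\]
tends to $0$ in probability. The last term converges to $d\beta_d/\rho$. The first sum has the law of the maximum of $k$ independent exponential variables with mean $1$.
\end{proof}

\section{The Critical Levels}\label{critsec}
\subsection*{The levels $n/p$ for $p\geq3$}
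\begin{theorem}\label{critical}
Let $3\leq p\leq d$, $\beta>\rho/p$ and $m=n/p+O(\sqrt n)$. Then
\[
\overline T(m)=\frac{n^{p-2}}{2\,p!}\left(\log n+O(1)\right),\qquad \sigma(m)\asymp n^{p-9/4},
\]
and $(T(m)-\overline T(m))/\sigma(m)$ converges in distribution to a standard Gaussian variable.
\end{theorem}
\begin{proof}
By~\eqref{rates}, the levels $j>m$ with $pj-n\leq\sqrt n$ contribute $O(n^{p-2})$ to $\overline T(m)$. So do those with $pj-n\geq cn$, for a small fixed $c$. For the other levels,
\[
\frac1{\gamma(j)}=\frac{1}{w_p}\left(\frac1{pj-n}+O\left(\frac{\sqrt n}{(pj-n)^2}+\frac1n\right)\right).
\]
This follows from Lemma~\ref{frozen}(b) in ${\cal C}_p$, and from the definition of $\gamma$ in ${\cal R}_{p-1}$. The sum of these terms is $(\frac12\log n+O(1))/(pw_p)$, which gives the formula for $\overline T(m)$.

Relation~\eqref{rates} gives $\sigma(m)^2\leq Cn^{2p-9/2}$. The reverse inequality holds because $1/\gamma(j)\asymp n^{p-5/2}$ for $m<j\leq m+\sqrt n$. Finally, $\max_{j>m}1/\gamma(j)\leq Cn^{p-5/2}=o(\sigma(m))$. Lindeberg's theorem applies to $\Theta(m)$, and Theorem~\ref{main} completes the proof.
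\end{proof}

\subsection*{The level $n/2$}
Near this level, losses occur on the time scale of the frozen network, and there is no averaging. The limit is a reflected diffusion. For $d=2$ it is the one in the critical case of~\cite{FR}, here entering from infinity.

Let $\xi_0$ be the stationary Ornstein--Uhlenbeck process on $\R$ with mean $0$ and covariance $e^{-|s-s'|}$, and put
\[
\xi(s)=e^{-s}+\xi_0(s),\qquad \zeta_0(s)=2\int_{-\infty}^se^{-2(s-u)}\xi(u)\diff u.
\]
Let $\nu=1$ if $d=2$ and $\nu=3$ if $d\geq3$. Consider the system
\begin{equation}\label{refl}
y=\zeta+v-\xi\geq0,\qquad \diff\zeta=-2y\diff s,\qquad \diff v=-\nu v\diff s+\diff r,
\end{equation}
where $r$ is non-decreasing and $\int y\diff r=0$. Almost surely $\zeta_0(s)-\xi(s)\sim e^{-s}$ as $s\to-\infty$. Hence $(\zeta,v)=(\zeta_0,0)$ solves~\eqref{refl} near $-\infty$. This solution extends uniquely to $\R$, see the appendix.

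The function $\zeta$ is a decreasing homeomorphism of $\R$. Indeed, $y$ cannot vanish on an interval, because $\zeta+v$ has locally finite variation and $\xi$ has infinite variation on every interval. Moreover $v\geq0$, so $y\geq(\zeta-\xi)^+$. If $\zeta$ were bounded below, the ergodic theorem for $\xi_0$ would give $\int_0^\infty y=\infty$, a contradiction.

\begin{theorem}\label{first}
Let $\beta>\rho/2$, and suppose that $(2m-n)/\sqrt n\to a\in\R$. Then, for the convergence in distribution,
\[
\lim_{N\to\infty}\left(T(m)-\frac12\log n-\log\left(\frac{d\beta}\rho-1\right)\right)=\zeta^{-1}(a).
\]
\end{theorem}
\begin{proof}
Put $s_n=\log((dF-n)/\sqrt n)$. Since $Z=2M-n$ is non-increasing, it suffices to show that $Z(s_n+\cdot)/\sqrt n$ converges in distribution to $\zeta$, uniformly on compact sets.

\medskip\noindent
\emph{Bounded times.} The process $X/n$ has a deterministic fluid limit, see~\cite{SFR} or the appendix. We denote limits on this scale with a bar. By Lemma~\ref{apriori}(b), $\bar D_2\leq\bar Z^+$, so $\bar Z(t)\geq\bar Z(0)e^{-2t}>0$. By~\eqref{gen}, $\Omega D_d\geq Z-(d+1)D_d$. Hence $\bar D_d(t)>0$ for all $t>0$, and therefore $\bar U(t)=\bar U(0)e^{-t}$.

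By Lemma~\ref{apriori}(a), $\bar Z(t)\to0$, so $\bar D_2$ is not identically zero. It starts from $0$, and its derivative is $\bar A_2-1-2\bar D_2$ wherever it is positive. There is thus a time $t_1$ with $\bar D_2(t_1)>0$ and $\bar A_2(t_1)>1$.

\medskip\noindent
\emph{From $t_1$ to $s_n-K$.} For $K>0$, let ${\cal E}_K$ be the event that $D_2>0$ on $[t_1,s_n-K]$. When $D_2>0$,
\[
\Omega A_2\geq n-A_2,\qquad \Omega D_2=A_2-n-2D_2.
\]
Put $\tilde A=e^t(A_2-n)$ and $\tilde D=e^tD_2$. From $t_1$ up to and including the next zero of $D_2$,
\[
\diff\tilde A\geq\diff W,\qquad \diff\tilde D=(\tilde A-\tilde D)\diff t+\diff W'.
\]
Here $W$ and $W'$ are martingales which vanish at $t_1$ and have second moments at most $Cn^2e^{-2K}$ at time $s_n-K$. For a small $c$, Doob's inequality shows that, with probability at least $1-Ce^{-2K}-o(1)$, we have $\tilde A(t_1)\wedge\tilde D(t_1)\geq4cn$, and $|W|,|W'|\leq cn$ up to time $s_n-K$. Then $\tilde A\geq3cn$, hence $\tilde D-W'\geq2cn$, hence $\tilde D\geq cn$, and no zero occurs. Thus
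\begin{equation}\label{EK}
\liminf_{N\to\infty}\P({\cal E}_K)\geq1-Ce^{-2K}.
\end{equation}

Let $\hat S$ be the $M/M/\infty$ queue which starts from $S(t_1)$ at time $t_1$, increases at every point of ${\cal N}$, and decreases at the points of ${\cal N}_i$ with $i\leq\hat S$. Then $\hat U=\hat S-n$ satisfies
\[
\hat U(t)=e^{t_1-t}U(t_1)+\int_{t_1}^te^{u-t}\diff\hat W(u),\qquad \diff\langle\hat W\rangle=(n+\hat S)\diff t,
\]
for a martingale $\hat W$. We know that $e^{t_1}U(t_1)/(dF-n)\to1$ in probability. By the martingale central limit theorem, $\hat U(s_n+\cdot)/\sqrt n$ converges to $\xi$. We also have $\E|\hat U(t)|\leq C(ne^{-t}+\sqrt n)$.

Put $V=\hat S-S_2\geq0$, so that $D_2=Z+V-\hat U$. On ${\cal E}_K$, during $[t_1,s_n-K]$, we have $\hat S=S$ and only files with one copy are duplicated. A file with three copies or more has then kept them since time $t_1$. Hence $\E[V(t);{\cal E}_K]\leq Cne^{-3t}$ on this interval. In particular, $V(s_n-K)=0$ on ${\cal E}_K$, outside an event of vanishing probability.

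Now integrate the relation $\Omega Z=-2(Z+V-\hat U)$. On ${\cal E}_K$, at time $t=s_n-K$,
\[
Z(t)=2\int_{t_1}^te^{-2(t-u)}\hat U(u)\diff u+o(\sqrt n)\quad\text{in probability}.
\]
Indeed, the terms due to $Z(t_1)$ and to $V$ are bounded in mean. The martingale term has variance $4\int_{t_1}^te^{-4(t-u)}\E[D_2(u)]\diff u$, which is $o(n)$ by Lemma~\ref{apriori}. By the bound on $\E|\hat U|$, the displayed integral term divided by $\sqrt n$ converges to $\zeta_0(-K)$, jointly with $\hat U(s_n+\cdot)/\sqrt n$.

\medskip\noindent
\emph{From $s_n-K$ to $s_n+K$.} By Lemma~\ref{apriori}(a,b), $Z$ and $D_2$ are $O_\prec(\sqrt n)$ on this interval. With probability tending to $1$, the quantities $|Z|$, $|\hat U|$, $D_2$ and $V$ all stay below $n^{2/3}$.

The process $V$ increases only at points of ${\cal N}$ at which $D_2=0$, and it decreases at rate $\hat S-A_2$. For $d=2$ this rate is $V$. For $d\geq3$ we have $3M>\hat S$, so $D_3>0$: no duplication is refused and no file receives a fourth copy. Starting from $V=0$, we therefore have $\hat S=S$ and $V=X_3$, and the rate is $3V$.

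Hence, on ${\cal E}_K$ and with probability tending to $1$, the process $(Z,V)/\sqrt n$ solves~\eqref{refl} with input $\hat U/\sqrt n$, up to martingale terms whose increasing processes are $O(n^{-1/3})$. By the continuity property in the appendix, it is asymptotically close to a process that converges in distribution to the solution of~\eqref{refl} started from $(\zeta_0(-K),0)$ at time $-K$. That solution coincides with $(\zeta,v)$ with a probability which tends to $1$ as $K\to\infty$. Together with~\eqref{EK}, this proves the theorem.
\end{proof}

Apply Theorems~\ref{decay}--\ref{first} with $m=\lfloor(1-\delta)F\rfloor$, along subsequences in the case of Theorem~\ref{first}, and return to the original unit of time. This gives the result announced in the introduction.

\begin{corollary}
Let $d\geq2$, let $\lambda,\mu,\beta>0$, and suppose that $F_N=\beta N+O(\sqrt N)$. Then~\eqref{summary} holds in probability for every $\delta\in(0,1]$ such that $(1-\delta)\beta\leq\rho/2$.
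\end{corollary}

\appendix
\section*{Appendix. Martingale Estimates and Skorokhod Problems}
Let $\phi(x,y)$ be a function of two states, bounded by a fixed power of $n$. Put $\phi^*(x)=\max\{|\phi(x,y)|:q(x,y)>0\}$, and consider the martingale
\[
W(t)=\sum_{u\leq t}\phi(X(u-),X(u))-\int_0^t\sum_{y\neq X(u)}q(X(u),y)\phi(X(u),y)\diff u,
\]
where the first sum is over the jump times. When $\phi(x,y)=h(y)-h(x)$, this is the martingale part of $h(X)$.

\begin{lemma}\label{mart}
For stopping times $\tau_1\leq\tau_2\leq H$,
\[
\sup_{\tau_1\leq t\leq\tau_2}|W(t)-W(\tau_1)|\prec1+\sup_{\tau_1\leq t<\tau_2}\phi^*(X(t))+\left(\langle W\rangle(\tau_2)-\langle W\rangle(\tau_1)\right)^{1/2}.
\]
If $|\phi|\leq C$, then, simultaneously for all $0\leq s\leq t\leq H$ and $k\in\{1,2\}$,
\begin{align}
W(t)-W(s)&\prec1+\sqrt{n(t-s)},\label{modulus}\\
\int_s^te^{-k(t-u)}\diff W(u)&\prec1+\sqrt{n((t-s)\wedge1)}.\label{noise}
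\end{align}
\end{lemma}
\begin{proof}
We use Freedman's inequality in continuous time~\cite[Lemma~2.1]{vdG}: if a martingale $L$ starts from $0$ and has jumps bounded by $a$, then
\[
\P\left(|L(t)|\geq x\text{ and }\langle L\rangle(t)\leq v\text{ for some }t\right)\leq2\exp\left(-\frac{x^2}{2(v+ax)}\right).
\]
Apply it to the integral of $\ind{\tau_1<u\leq\tau_2,\ \phi^*(X(u-))\leq2^i}$ with respect to $W$, with $a=2^i$, $v=4^i$ and $x=n^\eps2^{i-1}$. The right-hand side of the first assertion lies in $(2^{i-1},2^i]$ for one of $O(\log n)$ values of $i$. A union bound proves that assertion.

This gives~\eqref{modulus} for the polynomially many pairs $s,t$ in a grid of mesh about $1/n$, together with a bound $O_\prec(1)$ on the oscillation between consecutive grid points. Hence~\eqref{modulus} holds for all $s,t$. Finally, the integral in~\eqref{noise} equals
\[
e^{-k(t-s)}(W(t)-W(s))+k\int_s^te^{-k(t-u)}(W(t)-W(u))\diff u,
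\]
so~\eqref{noise} follows from~\eqref{modulus}.
\end{proof}

The reflected systems of Section~\ref{critsec} are handled as in the appendix of~\cite{FR}. On an interval $[s_0,s_1]$, given c\`adl\`ag functions $\xi$, $e_1$, $e_2$, consider
\[
\zeta(s)=e_1(s)-2\int_{s_0}^sy,\qquad v(s)=e_2(s)-\nu\int_{s_0}^sv+r(s),\qquad y=\zeta+v-\xi\geq0,
\]
with $r$ non-decreasing, $r(s_0-)=0$ and $\int y\diff r=0$. By Skorokhod's formula, the constraints are equivalent to
\[
r(s)=\sup_{s_0\leq u\leq s}\left(\xi(u)-e_1(u)-e_2(u)+\int_{s_0}^u(2y+\nu v)\right)^+.
\]
After substitution, $(\zeta,v)$ is a fixed point of a map in which the unknown enters only through time integrals, in a Lipschitz way. Picard iteration gives a unique solution. By Gronwall's inequality, it is a Lipschitz function of $(\xi,e_1,e_2)$ for the uniform norm.

The same argument gives the fluid limit. By~\eqref{gen}, for $2\leq k\leq d$, $D_k$ is the reflection at $0$ of $\int(A_k-kD_2-n)$ plus a martingale, and $M$ is $F-\int D_2$ plus a martingale. By~\eqref{Ak} and $D_{d+1}=D_d+M$, these drifts are affine functions of $(M,D_2,\ldots,D_d)$. The martingales divided by $n$ tend to $0$ on bounded intervals. Hence $X/n$ converges in probability, uniformly on compact sets, to the unique solution of the system without noise.

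\end{document}
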